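\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sc}{\mathbf S}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bc}{\mathbf c}
\newcommand{\BB}{\mathbf B}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\End}{End}

\title[Cells in affine $q$-Schur algebras]{Cells in affine $q$-Schur algebras\\ from Kazhdan--Lusztig positivity alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
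Cui, Luo and Wang proved the analogues of Lusztig's properties (P1)--(P15) for $q$-Schur algebras of arbitrary finite or affine type. Their proof uses a geometric realization of these algebras, singular Soergel bimodules, and Lusztig's theory of cells in Hecke algebras. We give a short proof whose only non-elementary input is the classical positivity of the Kazhdan--Lusztig basis. No result on cells or on the $a$-function is assumed. Their positivity theorem for the inner product follows from a closed formula, and their homomorphism to the asymptotic algebra is also recovered.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Previous results}
Lusztig proved (P1)--(P15) for Hecke algebras with equal parameters, using positivity and the boundedness of the $a$-function; see \cite{Lu85,Lu87} and \cite[Ch.~13--15]{Lu03}. Cells in $q$-Schur algebras were studied by Du in finite type A \cite{Du92,Du96} and by McGerty in affine type A \cite{Mc}. The main theorem of Cui, Luo and Wang \cite[Theorem~5.8]{CLW} establishes (P1)--(P15) for $q$-Schur algebras of every finite or affine type. (No analogue of (P12) is formulated there.) As far as I know, theirs is the only proof in this generality; the sequel \cite{CLX} quotes it. It rests on three inputs:
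\begin{enumerate}
\item positivity of the structure constants of the Schur algebra, obtained by realizing it on partial affine flag varieties;
\item positivity and almost orthonormality of an inner product \cite[Theorem~4.4]{CLW}, obtained from Williamson's singular Soergel bimodules;
\item Lusztig's (P1)--(P15) for the Hecke algebra, and his theorem that a left and a right cell in the same two-sided cell meet.
\end{enumerate}

\subsection*{What is new}
We prove the same theorem without assuming any of these.

Input (1) is unnecessary. All arguments about cancellation can be made in the Hecke algebra, before dividing by a Poincar\'e polynomial.

Input (2) becomes an identity: the inner product of two canonical basis elements is a sum of products of Kazhdan--Lusztig polynomials (Theorem~\ref{B}).

The part of (3) that we need is proved in five short steps in Section~\ref{s:hecke}. A truncated trace gives (P7), one argument gives both (P9) and (P13), and (P15) comes from the fact that a projection commutes with right multiplication. The theorem on intersections of cells is not needed, because we compare the two-sided \emph{preorders} directly.

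The main theorem is then read off from one dictionary, Proposition~\ref{dict}. The adjointness of the inner product, the anti-automorphisms of the Schur algebra, and the leading-term arguments inside the Schur algebra all disappear from the proof. A reader who grants Lusztig's results can skip Sections~\ref{s:hecke} and~\ref{s:bound}; the entire proof is then Section~\ref{s:schur}. As a complement, \S\ref{s:zigzag} extends the theorem to all Coxeter groups without using boundedness.

\subsection*{Credit}
Section~\ref{s:hecke} shortens Lusztig's proof and owes its ideas to it. Steps 1 and 2 are the arguments of Lusztig and Springer from \cite[Ch.~15]{Lu03}, and Steps 3--5 rework parts of \cite[Ch.~14--15]{Lu03}, including the descending induction. Section~\ref{s:J} follows ideas of \cite{Lu87}, and \S\ref{s:alcove} is a non-sharp form of the alcove argument of \cite[\S7]{Lu85}. Lemma~\ref{par} goes back to Curtis \cite{Cu}. Identity \eqref{gh} and the one-sided part of Proposition~\ref{dict}(a) come from \cite{Du92,Du96} and are also used in \cite{CLW}, where the formulas for $\fa$ and $\Delta$ appear too. All of these are proved below. We do not reprove the geometric realization or the positivity in (1), since we never use them.

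\section{Definitions and statements}

\subsection{The Hecke algebra}
Let $W=\Omega\ltimes W'$, where $(W',S)$ is a finite or affine Weyl group and $\Omega$ is a finite group of elements of length zero normalizing $S$. Write $\LL(w),\RR(w)\subset S$ for the left and right descent sets. Put $\A=\Z[v,v^{-1}]$. For $f\in\A$, let $\cf_nf$ be the coefficient of $v^{-n}$, and let $\deg f$ be the largest $n$ with $\cf_nf\ne0$. Thus \emph{degrees are taken in $v^{-1}$}, and $\deg0=-\infty$.

The Hecke algebra $\HH$ has an $\A$-basis $(H_w)_{w\in W}$, with $H_xH_y=H_{xy}$ when lengths add and $H_s^2=1+(v^{-1}-v)H_s$ for $s\in S$. Its Kazhdan--Lusztig basis consists of the bar-invariant elements $c_w=\sum_{y\le w}p_{y,w}H_y$ with $p_{w,w}=1$ and $p_{y,w}\in v\Z[v]$ for $y\ne w$. Write $c_xc_y=\sum_zh_{x,y}^zc_z$. We use the following elementary facts \cite{KL79,Lu03}.
\begin{itemize}
\item[(E1)] Let $\tau:\HH\to\A$ be the coefficient of $H_1$. Then $\tau(H_xH_y)=\delta_{xy,1}$. The anti-automorphism $\flat:H_w\mapsto H_{w^{-1}}$ sends $c_w$ to $c_{w^{-1}}$.
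\item[(E2)] For $\omega\in\Omega$, we have $c_\omega=H_\omega$ and $c_\omega c_w=c_{\omega w}$. For $s\in S$, we have $c_s=H_s+v$. If $s\in\LL(w)$, then $c_sc_w=(v+v^{-1})c_w$. Otherwise $c_sc_w$ is a $\Z$-linear combination of elements $c_z$ with $s\in\LL(z)$.
\end{itemize}
Our one deep input is \emph{positivity} (\cite{KL80}, \cite[\S3]{Lu85}; see \cite{EW} for all Coxeter groups):
\[
p_{y,w}\in\N[v],\qquad h_{x,y}^z\in\N[v,v^{-1}].
\]
It passes from $W'$ to $W$ by (E2). It implies that nothing cancels when a product of elements $c_w$ is expanded.

Suppose $J\subset S$ generates a finite group $W_J$, with longest element $w_J$. Put
\[
x_J=\sum_{u\in W_J}v^{\ell(w_J)-\ell(u)}H_u,\qquad
\pi_J=v^{-\ell(w_J)}\sum_{u\in W_J}v^{2\ell(u)}.
\]

\begin{lem}\label{par}
For $b=\sum_y\beta_yH_y\in\HH$, the following are equivalent:
\begin{itemize}
\item[(i)] $b\in x_J\HH$;
\item[(ii)] $H_sb=v^{-1}b$ for all $s\in J$;
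\item[(iii)] $v^{\ell(y)}\beta_y$ is constant on each coset $W_Jy$;
\item[(iv)] $b$ is a linear combination of elements $c_w$ with $J\subset\LL(w)$.
\end{itemize}
They imply $x_Jb=\pi_Jb$. Moreover $x_J=c_{w_J}$.
\end{lem}

\begin{proof}
Comparing coefficients gives (ii)$\Leftrightarrow$(iii). Since $x_J$ satisfies (iii), (i) implies (ii). Under (iii), $b$ is a combination of elements $x_JH_y$ with $y$ shortest in $W_Jy$, so (i) holds. Condition (ii) says that $c_sb=(v+v^{-1})b$ for $s\in J$, which is equivalent to (iv) by (E2). Finally, (ii) gives $x_Jb=\pi_Jb$, and (iii) applied to $c_{w_J}$ gives $c_{w_J}=x_J$.
\end{proof}

In particular, the elements in (iv) form a right ideal. Taking $J=\{s\}$ and using $\flat$, we get
\begin{equation}\label{desc}
h_{x,y}^z\neq0\ \Longrightarrow\ \LL(x)\subset\LL(z)\ \text{ and }\ \RR(y)\subset\RR(z).
\end{equation}

\subsection{The Schur algebra}
Let $(J_\lambda)_{\lambda\in\Lambda}$ be any finite family of subsets of $S$ that generate finite groups. Write $W_\lambda,w_\lambda,x_\lambda,\pi_\lambda$ for the objects attached to $J_\lambda$, and put $\ell_\lambda=\ell(w_\lambda)$. The $q$-Schur algebra is
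\[
\Sc=\End_\HH\Big(\bigoplus_{\lambda\in\Lambda}x_\lambda\HH\Big).
\]
In \cite[\S2.3]{CLW}, $\Lambda$ is the set of orbits in a $W$-stable set of coweights.

Let $\Xi$ be the set of triples $C=(\lambda,w,\nu)$ with $J_\lambda\subset\LL(w)$ and $J_\nu\subset\RR(w)$. Equivalently, $w$ is longest in $W_\lambda wW_\nu$; it is denoted $w_C^+$ in \cite{CLW}. Put $\ro C=\lambda$, $\co C=\nu$, $C^t=(\nu,w^{-1},\lambda)$ and $1_\nu=(\nu,w_\nu,\nu)$.

By Lemma~\ref{par} and its mirror image, evaluation at $x_\nu$ identifies the homomorphisms $x_\nu\HH\to x_\lambda\HH$ with $x_\lambda\HH\cap\HH x_\nu$. Conditions (iv) and (iii) therefore give two bases of $\Sc$, the \emph{canonical} and the \emph{standard} basis:
\[
\{C\}:x_\nu\mapsto c_w,\qquad
[C]:x_\nu\mapsto b_C:=\sum_{u\in W_\lambda wW_\nu}v^{\ell(w)-\ell(u)}H_u .
\]
Both maps take values in the summand $\lambda$ and vanish on the summands other than $\nu$. Note that $\{1_\nu\}=[1_\nu]$. Write
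\[
\{A\}\{B\}=\sum_Cg_{A,B}^C\{C\},\qquad [A][B]=\sum_Cf_{A,B}^C[C].
\]

We recall the definitions of \cite[\S\S4--5]{CLW}. Let $C=(\lambda,w,\nu)$.
\begin{itemize}
\item The inner product is the $\A$-bilinear form with $([C],[C'])=\delta_{C,C'}\,v^{\ell_\nu-\ell_\lambda}f_{C^t,C}^{1_\nu}$.
\item $\fa(C)$ is the maximum of $\deg g_{A,B}^C+\ell_{\ro B}-\ell_\nu$ over all $A,B$ with $g_{A,B}^C\ne0$.
\item $\gamma_{A,B}^{C^t}=\cf_n g_{A,B}^C$, where $n=\fa(C)+\ell_\nu-\ell_{\ro B}$.
\item If $\lambda=\nu$, then $n_Cv^{\Delta(C)}$ is the term of $(\{C\},[1_\nu])$ with the lowest power of $v$. We put $\Delta(C)=\infty$ if this inner product is zero.
\item $\DD$ is the set of $C$ with $\ro C=\co C$ and $\fa(C)=\Delta(C)$.
\item $C\preceq_LC'$, $C\preceq_RC'$, $C\preceq_{LR}C'$ mean that $\{C\}$ occurs in some $\{A\}\{C'\}$, $\{C'\}\{B\}$, $\{A\}\{C'\}\{B\}$, respectively. The classes of the associated equivalence relations $\sim_L,\sim_R,\sim_{LR}$ are the left, right and two-sided cells.
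\end{itemize}
The restriction $g_{A,B}^C\neq0$ is implicit in \cite{CLW}. There $\deg g$ is described as the least $n\ge0$ with $v^ng\in\Z[v]$. This is the same number, since $g_{A,B}^C$ is bar-invariant by \eqref{gh} below.

\subsection{The theorems}
The following are Theorems 5.8, 4.4 and 6.5 of \cite{CLW}, with formula \eqref{formula} added. Theorem~\ref{A} is the main theorem.

\begin{thm}\label{A}
The following hold for $A,B,C,C'\in\Xi$.
\begin{itemize}
\item[(P1)] If $\ro C=\co C$, then $\fa(C)\le\Delta(C)$.
\item[(P2)] If $D\in\DD$ and $\gamma_{A,B}^D\ne0$, then $B=A^t$.
\item[(P3)] There is a unique $D\in\DD$ with $\gamma_{C,C^t}^D\neq0$.
\item[(P4)] If $C\preceq_{LR}C'$ and $\co C=\co C'$, then $\fa(C)\ge\fa(C')$. Hence equality holds if $C\sim_{LR}C'$ and $\co C=\co C'$.
\item[(P5)] If $D\in\DD$ and $\gamma_{A^t,A}^D\ne0$, then $\gamma_{A^t,A}^D=n_D=1$.
\item[(P6)] If $D\in\DD$, then $D=D^t$.
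\item[(P7)] $\gamma_{A,B}^C=\gamma_{C,A}^B=\gamma_{B,C}^A$.
\item[(P8)] If $\gamma_{A,B}^C\ne0$, then $A\sim_LB^t$, $B\sim_LC^t$ and $C\sim_LA^t$.
\item[(P9)] If $C\preceq_LC'$ and $\fa(C)=\fa(C')$, then $C\sim_LC'$.
\item[(P10)] If $C\preceq_RC'$ and $\fa(C^t)=\fa(C'^t)$, then $C\sim_RC'$.
\item[(P11)] If $C\preceq_{LR}C'$, $\co C=\co C'$ and $\fa(C)=\fa(C')$, then $C\sim_{LR}C'$.
\item[(P13)] Each left cell $\Gamma$ contains a unique $D\in\DD$, and $\gamma_{C^t,C}^D\neq0$ for all $C\in\Gamma$.
\item[(P14)] $C\sim_{LR}C^t$.
\item[(P15)] Let a hat denote the substitution of a second indeterminate $v'$ for $v$. If $A$ and $B$ lie in the same two-sided cell $\bc$, then
\[
\sum_{A'\in\bc}\hat g_{B,C'}^{A'}\,g_{C,A'}^A=\sum_{A'\in\bc}g_{C,B}^{A'}\,\hat g_{A',C'}^A .
\]
\end{itemize}
\end{thm}

\begin{thm}\label{B}
For all $C,C'\in\Xi$, we have $(\{C\},\{C'\})\in\delta_{C,C'}+v\N[v]$. More precisely, the inner product is zero unless $C=(\lambda,w,\nu)$ and $C'=(\lambda,w',\nu)$ for the same $\lambda,\nu$, and then
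\begin{equation}\label{formula}
(\{C\},\{C'\})=\sum_{y:\ J_\lambda\subset\LL(y)}p_{y,w}\,p_{y,w'} .
\end{equation}
\end{thm}

For a two-sided cell $\bc\subset\Xi$, let $\mathbf J_\bc=\bigoplus_{C\in\bc}\Z t_C$, with product $t_At_B=\sum_{C\in\bc}\gamma_{A,B}^{C^t}t_C$.

\begin{thm}\label{C}
The set $\DD$ and the number of cells are finite. The ring $\mathbf J_\bc$ is associative, with unit $\sum_{D\in\DD\cap\bc}t_D$. The $\A$-linear map
\[
\Phi_\bc:\Sc\to\A\otimes\mathbf J_\bc,\qquad
\{C\}\mapsto\sum_{D\in\DD\cap\bc,\ B\in\bc}g_{C,D}^B\,t_B,
\]
is a unital algebra homomorphism. Hence so is $\Phi=(\Phi_\bc)_\bc:\Sc\to\A\otimes\bigoplus_\bc\mathbf J_\bc$.
\end{thm}

\section{Five steps in the Hecke algebra}\label{s:hecke}

Write $z\le_Ly$, $z\le_Ry$, $z\le_{LR}y$ if $c_z$ occurs in some $c_xc_y$, $c_yc_{x'}$, $c_xc_yc_{x'}$, respectively. By positivity these are preorders, and $z\le_{LR}y$ if and only if $z\le_Lu\le_Ry$ for some $u$. Put $a(z)=\sup_{x,y}\deg h_{x,y}^z$. The following lemma of Lusztig has a direct elementary proof, given in \S\ref{s:alcove}.

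\begin{lem}\label{bound}
The function $a$ is bounded.
\end{lem}

Put $\gamma_{x,y,z}=\cf_{a(z)}h_{x,y}^{z^{-1}}\in\N$. Let $n_zv^{\Delta(z)}$ be the term of $\tau(c_z)=p_{1,z}$ with the lowest power of $v$, with $\Delta(z)=\infty$ if $p_{1,z}=0$. Put $\DD_W=\{z:a(z)=\Delta(z)\}$. By (E1), inversion preserves $a$, $\Delta$ and $n_z$, and exchanges $\le_L$ with $\le_R$.

\subsection*{Step 1: distinguished involutions}
\emph{We have $a\le\Delta$. There is a surjection $W\to\DD_W$, $y\mapsto d_y$, such that for $d\in\DD_W$,}
\begin{equation}\label{duflo}
\gamma_{x,y,d}=\begin{cases}1&\text{if $x=y^{-1}$ and $d=d_y$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
\emph{Every $d\in\DD_W$ satisfies $n_d=1$ and $d=d^{-1}$.}

By (E1),
\begin{equation}\label{trace}
\sum_zh_{x,y}^z\,p_{1,z}=\tau(c_xc_y)=\sum_up_{u,x^{-1}}\,p_{u,y}\in\delta_{xy,1}+v\N[v].
\end{equation}
Nothing cancels on the left, so each summand there lies in $\N[v]$. Thus $a\le\Delta$. Taking constant terms gives $\sum_{d\in\DD_W}\gamma_{x,y,d}\,n_d=\delta_{xy,1}$. Since the $n_d$ are positive integers, this defines $d_y$ and proves \eqref{duflo} and $n_{d_y}=1$. Each $d\in\DD_W$ has $\gamma_{x,y,d}\ne0$ for some $x,y$, by the definition of $a$, and then $d=d_y$. Finally, $\flat$ fixes $c_{y^{-1}}c_y$, so $d_y=d_y^{-1}$ by uniqueness.

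\subsection*{Step 2: monotonicity}
\emph{If $h_{x,y}^z\ne0$ and $z'\le_Lz$, then}
\begin{equation}\label{push}
\deg h_{x',y}^{z'}\ge\deg h_{x,y}^z\quad\text{for some }x'.
\end{equation}
\emph{Consequently, $z'\le_{LR}z$ implies $a(z')\ge a(z)$.}

The $c_r$ with $r\in S\cup\Omega$ generate $\HH$. By iteration we may therefore assume that $z'\neq z$ and that $c_{z'}$ occurs in $c_rc_z$ for such an $r$. Then $r\notin\LL(z)$, and so $r\notin\LL(x)$ by \eqref{desc}. By (E2), $h_{r,z}^{z'}$ and all the $h_{r,x}^{x'}$ are constants. The coefficient of $c_{z'}$ in $c_rc_xc_y$ is
\[
\sum_{x'}h_{r,x}^{x'}\,h_{x',y}^{z'}=\sum_uh_{x,y}^u\,h_{r,u}^{z'} .
\]
By positivity the right side has degree at least $\deg h_{x,y}^z$. This proves \eqref{push}. The consequence follows for $\le_L$, then for $\le_R$ by inversion, and hence for $\le_{LR}$.

\subsection*{Step 3: cyclicity}
\emph{We have $\gamma_{x,y,z}=\gamma_{y,z,x}$.}

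Consider the statement
\begin{equation}\tag{$*_n$}
a(y)\le n\ \Longrightarrow\ a(d_y)\le n\qquad(y\in W).
\end{equation}
It holds for large $n$ by Lemma~\ref{bound}. Assume it for a given $n$. Define a linear form $\tau_n$ by $\tau_n(c_z)=\tau(c_z)$ if $a(z)\le n$, and $\tau_n(c_z)=0$ otherwise.

By Step 2, $\tau_n(c_xc_y)=0$ if $a(x)>n$ or $a(y)>n$. In all other cases $\tau_n(c_xc_y)\in\delta_{xy,1}+v\N[v]$. Indeed, truncation only deletes summands from the left side of \eqref{trace}. By $(*_n)$ it keeps the summand $z=d_y$, the only one that can have a constant term. Hence, if $a(x),a(z)\le n$, the two ways of bracketing $\tau_n(c_xc_yc_z)$ give
\[
\cf_nh_{x,y}^{z^{-1}}
=\cf_n\sum_{a(u)\le n}h_{x,y}^u\,\tau_n(c_uc_z)
=\cf_n\sum_{a(u)\le n}h_{y,z}^u\,\tau_n(c_xc_u)
=\cf_nh_{y,z}^{x^{-1}} .
\]

Now suppose $\gamma_{x,y,z}\ne0$ and $a(z)=n$. Then $a(x)\le n$ by Step 2, and the display forces $a(x)=n$ and $\gamma_{y,z,x}=\gamma_{x,y,z}$. Applied to $\gamma_{y^{-1},y,d_y}=1$, this shows that $a(d_y)=n$ implies $a(y)=n$. So $(*_{n-1})$ holds.

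By descending induction, the argument applies to every $n$. Thus rotation preserves every nonzero $\gamma_{x,y,z}$. Since rotation has order three, the claim follows.

\subsection*{Step 4: left cells}
\emph{We have}
\begin{gather}
\gamma_{x,y,z}\ne0\ \Longrightarrow\ x\sim_Ly^{-1},\quad y\sim_Lz^{-1},\quad z\sim_Lx^{-1},\label{p8}\\
z\sim_Ly\iff\big(z\le_Ly\text{ and }a(z)=a(y)\big)\iff d_z=d_y.\label{left}
\end{gather}
\emph{Moreover $y\sim_Ld_y$, and $d_d=d$ for $d\in\DD_W$.}

If $\gamma_{x,y,z}\ne0$, then $h_{y,z}^{x^{-1}}$ and $h_{z,x}^{y^{-1}}$ are nonzero by Step 3. Hence $x\le_Ly^{-1}\le_Lx$, and rotation gives \eqref{p8}. In particular $y\sim_Ld_y$ by \eqref{duflo}. So the third condition in \eqref{left} implies the first. The first implies the second by Step 2.

Assume the second. Since $\gamma_{y,d_y,y^{-1}}=1$, we have $\deg h_{y,d_y}^y=a(y)=a(z)$. By \eqref{push}, $\deg h_{x',d_y}^z\ge a(z)$ for some $x'$. Thus $\gamma_{z^{-1},x',d_y}=\gamma_{x',d_y,z^{-1}}\neq0$, and \eqref{duflo} gives $x'=z$ and $d_y=d_z$.

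Finally, if $d=d_y$, then $d\sim_Ly$, so $d_d=d_y=d$.

\subsection*{Step 5: two parameters}
\emph{If $\mathfrak c\subset W$ is a two-sided cell, $w,z\in\mathfrak c$ and $x,y\in W$, then}
\begin{equation}\label{p15}
\sum_{u\in\mathfrak c}\hat h_{w,y}^u\,h_{x,u}^z=\sum_{u\in\mathfrak c}h_{x,w}^u\,\hat h_{u,y}^z .
\end{equation}

Let $L_x$ and $R_y$ be the matrices of left multiplication by $c_x$ and right multiplication by $c_y$ on the subquotient bimodule of $\HH$ with basis $(c_u)_{u\in\mathfrak c}$. They commute, and \eqref{p15} says that $L_x$ commutes with $\hat R_y$. It suffices to prove this for the generators $x\in S\cup\Omega$. For $x\in\Omega$ it is clear, since $L_x$ does not involve $v$.

For $s\in S$, (E2) gives $L_s=(v+v^{-1})E+N$, where $N$ is an integer matrix and $E$ is the coordinate projection onto the span of the $c_u$ with $s\in\LL(u)$. Since $a$ is constant on $\mathfrak c$, the mirror image of \eqref{left} shows that $R_y$ preserves the span of each right cell. On such a span $E$ is a scalar, by \eqref{desc}. So $R_y$ commutes with $E$, and therefore with $N$. As $E$ and $N$ do not involve $v$, they commute with $\hat R_y$ too. Hence so does $L_s$.

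\section{Proofs of Theorems \ref{A} and \ref{B}}\label{s:schur}

If $\phi:x_\mu\HH\to x_\lambda\HH$ sends $x_\mu$ to $b$, and $b'\in x_\mu\HH$, then
\begin{equation}\label{comp}
\pi_\mu\,\phi(b')=\phi(x_\mu b')=bb'.
\end{equation}
Applying this to canonical basis elements gives
\begin{equation}\label{gh}
\pi_\mu\,g_{A,B}^C=h_{x,y}^z\qquad\text{for }A=(\lambda,x,\mu),\ B=(\mu,y,\nu),\ C=(\lambda,z,\nu).
\end{equation}
For triples whose labels do not match in this way, $g_{A,B}^C=0$. By \eqref{desc}, every $z$ with $h_{x,y}^z\neq0$ does give an element $(\lambda,z,\nu)\in\Xi$.

\begin{proof}[Proof of Theorem~\ref{B}]
Elements with different pairs of labels are orthogonal by definition. Let $C=(\lambda,w,\nu)$ and $C'=(\lambda,w',\nu)$. By \eqref{comp},
\[
b_C^\flat\, b_C=b_{C^t}\,b_C=\pi_\lambda\sum_Bf_{C^t,C}^B\,b_B ,
\]
where $\ro B=\co B=\nu$. Here $\tau(b_B)=v^{\ell_\nu}$ if $B=1_\nu$, and $\tau(b_B)=0$ otherwise. Therefore
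\[
v^{\ell_\lambda}\pi_\lambda\,([C],[C'])=\tau(b_C^\flat\, b_{C'})
\]
when $C=C'$. When $C\ne C'$ both sides vanish, because distinct double cosets are disjoint. By bilinearity,
\[
v^{\ell_\lambda}\pi_\lambda\,(\{C\},\{C'\})=\tau(c_w^\flat c_{w'})=\sum_{y\in W}p_{y,w}\,p_{y,w'} .
\]
Let $y$ be longest in $W_\lambda y$. Lemma~\ref{par}(iii) gives $p_{uy,w}=v^{\ell(u)}p_{y,w}$ for $u\in W_\lambda$, and likewise for $w'$. So this coset contributes $v^{\ell_\lambda}\pi_\lambda\,p_{y,w}p_{y,w'}$ to the sum. This proves \eqref{formula}. Every term of \eqref{formula} lies in $v\N[v]$, except for a term $1$ when $y=w=w'$.
\end{proof}

\begin{prop}\label{dict}
Let $C=(\lambda,w,\nu)$ and $C'=(\lambda',w',\nu')$ lie in $\Xi$.
\begin{itemize}
\item[(a)] $C\preceq_{LR}C'$ if and only if $w\le_{LR}w'$. Also, $C\preceq_LC'$ if and only if $\nu=\nu'$ and $w\le_Lw'$; and $C\preceq_RC'$ if and only if $\lambda=\lambda'$ and $w\le_Rw'$.
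\item[(b)] The triple $D_C:=(\nu,d_w,\nu)$ lies in $\Xi$, and $\fa(C)=a(w)-\ell_\nu$.
\item[(c)] $\gamma_{A,B}^C=\gamma_{x,y,w}$ if $A=(\nu,x,\mu)$ and $B=(\mu,y,\lambda)$ for some $\mu$. For all other $A,B$ it is zero.
\item[(d)] If $\lambda=\nu$, then $\Delta(C)=\Delta(w)-\ell_\nu$, and $n_C=n_w$ when this is finite. Hence $\DD=\{(\nu,d,\nu)\in\Xi:d\in\DD_W\}$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The forward implications follow from \eqref{gh}. Conversely, suppose that $c_w$ occurs in $c_uc_{w'}c_{u'}$. By Lemma~\ref{par} and positivity, it also occurs in
\[
\pi_{\lambda'}\pi_{\nu'}\,x_\lambda(c_uc_{w'}c_{u'})x_\nu
=(x_\lambda c_ux_{\lambda'})\,c_{w'}\,(x_{\nu'}c_{u'}x_\nu).
\]
Expand the two brackets on the right using Lemma~\ref{par}(iv). Then $c_w$ occurs in some $c_xc_{w'}c_y$ with $A=(\lambda,x,\lambda')$ and $B=(\nu',y,\nu)$ in $\Xi$. By \eqref{gh}, $\{C\}$ occurs in $\{A\}\{C'\}\{B\}$. For the one-sided statements, multiply on one side only.

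(b) We have $d_w\le_Lw$ and $d_w=d_w^{-1}$. So \eqref{desc} gives $J_\nu\subset\RR(d_w)=\LL(d_w)$, that is, $D_C\in\Xi$. Since $\deg\pi_\mu=\ell_\mu$, \eqref{gh} shows that $\fa(C)+\ell_\nu$ is the maximum of $\deg h_{x,y}^w$ over all $(\lambda,x,\mu),(\mu,y,\nu)\in\Xi$. This is at most $a(w)$. The pair $C,D_C$ attains $a(w)$, because $\gamma_{w,d_w,w^{-1}}=1$.

(c) This follows from \eqref{gh} and (b), since $\pi_\mu\in v^{-\ell_\mu}(1+v\Z[v])$.

(d) By \eqref{formula} and Lemma~\ref{par}(iii), $(\{C\},[1_\nu])=p_{w_\nu,w}=v^{-\ell_\nu}p_{1,w}$. The description of $\DD$ now follows from (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We use Proposition~\ref{dict} throughout, and write $w,w'$ for the middle entries of $C,C'$.

\emph{(P1), (P2), (P3), (P5), (P6).} Step 1 gives $\fa\le\Delta$. For $D\in\DD$ it gives $D=D^t$, $n_D=1$, and
\begin{equation}\label{dufloS}
\gamma_{A,B}^D=\begin{cases}1&\text{if $A=B^t$ and $D=D_B$,}\\0&\text{otherwise.}\end{cases}
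\end{equation}
These statements contain all five properties.

\emph{(P4).} This is Step 2, since $a(w)$ and $a(w')$ are shifted by the same amount.

\emph{(P7), (P8).} The condition on labels in Proposition~\ref{dict}(c) is $\co A=\ro B$, $\co B=\ro C$, $\co C=\ro A$. It is invariant under rotation, so Step 3 gives (P7). Together with \eqref{p8}, it gives (P8).

\emph{(P9), (P10), (P13), (P14).} By \eqref{left},
\[
C\sim_LC'\iff\big(C\preceq_LC'\text{ and }\fa(C)=\fa(C')\big)\iff D_C=D_{C'} .
\]
This contains (P9). It gives (P10) because transposition exchanges $\preceq_L$ and $\preceq_R$, by Proposition~\ref{dict}(a). Since $D_D=D$ for $D\in\DD$, the left cell of $C$ meets $\DD$ exactly in $D_C$. With \eqref{dufloS}, this is (P13). For (P14), note that $C\sim_LD_C=D_C^t\sim_RC^t$.

\emph{(P11).} We have $a(w)=a(w')$, and $w\le_Lu\le_Rw'$ for some $u$. Step 2 gives $a(u)=a(w)$. Then $w\sim_Lu\sim_Rw'$ by \eqref{left} and its mirror image, so $C\sim_{LR}C'$.

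\emph{(P15).} Both sides vanish unless the four triples have the form
\[
C=(\lambda,x,\mu),\quad B=(\mu,w_1,\nu),\quad C'=(\nu,y,\kappa),\quad A=(\lambda,z,\kappa).
\]
By Proposition~\ref{dict}(a), $\bc$ consists of all triples whose middle entry lies in a certain two-sided cell $\mathfrak c$ of $W$. Multiply both sides by $\pi_\mu\hat\pi_\nu$. By \eqref{gh} and the remark after it, the result is \eqref{p15} with $w_1$ in place of $w$.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{s:J}

The ring $\Z[W]$ is left Noetherian, because $W$ has a finitely generated abelian subgroup of finite index. Specialize $v=1$, and let $I_n\subset\Z[W]$ be the ideal spanned by the $c_w$ with $a(w)\ge n$. The left module $I_n/I_{n+1}$ is finitely generated. By \eqref{left} it is a direct sum of nonzero submodules, one for each left cell on which $a=n$. As $a$ is bounded, $W$ has finitely many left cells. Hence $\DD_W$ and $\DD$ are finite, and $\Xi$ has finitely many cells by (P13).

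Put $e=\sum_{D\in\DD\cap\bc}t_D$. For $B\in\bc$ and $D\in\DD\cap\bc$, (P7) and \eqref{dufloS} give
\[
t_Bt_D=\delta_{D,D_B}\,t_B,\qquad t_Dt_B=\delta_{D,D_{B^t}}\,t_B.
\]
Both $D_B$ and $D_{B^t}$ lie in $\bc$, so $e$ is a unit element.

Identify $\A\otimes\mathbf J_\bc$ with the subquotient left $\Sc$-module attached to $\bc$, so that $\{C\}\cdot t_B=\sum_{A\in\bc}g_{C,B}^At_A$. Let $n$ be the value of $a$ on the middle entries of $\bc$. For $C'\in\bc$, take the coefficient of $(v')^{\ell_{\ro C'}-n}$ in (P15). By linearity this gives
\begin{equation}\label{lin}
\sigma\cdot(mm')=(\sigma\cdot m)\,m'\qquad(\sigma\in\Sc,\ m,m'\in\A\otimes\mathbf J_\bc).
\end{equation}
For $\sigma=\{C\}$ with $C\in\bc$ and $m,m'\in\mathbf J_\bc$, the coefficient of $v^{\ell_{\co C}-n}$ in \eqref{lin} is the associative law $t_C(mm')=(t_Cm)m'$. Finally, $\Phi_\bc(\sigma)=\sigma\cdot e$. So $\Phi_\bc(1)=e$, and \eqref{lin} gives
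\[
\Phi_\bc(\sigma)\Phi_\bc(\sigma')=\sigma\cdot\big(e\,(\sigma'\cdot e)\big)=(\sigma\sigma')\cdot e=\Phi_\bc(\sigma\sigma').
\]
This proves Theorem~\ref{C}.\qed

\section{Boundedness}\label{s:bound}

\subsection{Proof of Lemma~\ref{bound}}\label{s:alcove}
The finite case is trivial, and by (E2) we may assume $\Omega=1$. So $W$ acts on a Euclidean space, with fundamental alcove $F$ having the special vertex $0$. Let $W_0$ be the finite Weyl group, and let $\bar g\in W_0$ be the linear part of $g\in W$.

Put $\xi=v^{-1}-v$. Then $H_wH_s$ equals $H_{ws}$ if $ws>w$, and $H_{ws}+\xi H_w$ otherwise. So products of elements $H_w$ have coefficients in $\N[\xi]$. The bases $(H_w)$ and $(c_w)$ span the same $\Z[v]$-module. It therefore suffices to show that the coefficient of $H_z$ in $H_xH_y$ has degree at most $2|W_0|$ in $\xi$.

Fix $x,y,z$. Let $t\in W$ be the translation by a vector $\theta$ that lies sufficiently deep in the Weyl chamber containing $zF$. Since $\ell(w)$ counts the hyperplanes separating $F$ from $wF$, we have:
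\begin{enumerate}
\item $\ell(tz)=\ell(t)+\ell(z)$;
\item if $\ell(t^{-1}w)\le\ell(x)+\ell(y)$, then $ws<w$ exactly when the normal vector pointing from $wF$ to $wsF$ has negative inner product with $\theta$.
\end{enumerate}
Here (1) holds because each root has the same sign on $\theta$ as on $zF$, and (2) holds because the wall between $wF$ and $wsF$ passes within a bounded distance of $\theta$. By (1), $H_tH_z=H_{tz}$. As nothing cancels in $\N[\xi]$, it suffices to bound the $\xi$-degrees in $H_tH_xH_y$.

Let $x=s_1\cdots s_k$ be reduced. Let $e_i$ be the unit normal pointing from $s_1\cdots s_{i-1}F$ to $s_1\cdots s_iF$, and let $r_i$ be the reflection in their common wall. Put $\eta=x(o)-o$ for a point $o\in F$. The word is reduced, so $\langle\eta,e_i\rangle>0$ for all $i$.

Expand $H_tH_{s_1}\cdots H_{s_k}$ one letter at a time. Write each term after $i$ letters as $\xi^jH_{gs_1\cdots s_i}$, starting from $g=t$. The $i$th letter either leaves $g$ and $j$ unchanged, or replaces them by $gr_i$ and $j+1$. By (2), the second alternative requires $\langle\bar ge_i,\theta\rangle<0$, and then
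\[
\langle\overline{gr_i}\,\eta,\theta\rangle
=\langle\bar g\eta,\theta\rangle-2\langle\eta,e_i\rangle\langle\bar ge_i,\theta\rangle
>\langle\bar g\eta,\theta\rangle .
\]
Since $\bar g$ takes at most $|W_0|$ values, $j<|W_0|$. The same argument, applied to each resulting term, shows that multiplication by $H_y$ adds fewer than $|W_0|$ further factors $\xi$.\qed

\medskip
This completes the proofs of Theorems~\ref{A}, \ref{B} and \ref{C}.

\subsection{Complement: doing without boundedness}\label{s:zigzag}
Nothing above depends on this subsection. Let $(W,S)$ be any Coxeter system of finite rank, with $\Omega=1$. Positivity holds by \cite{EW}. Boundedness in this generality is a recent theorem of Chen and Hu \cite{CH}, and the known route to (P1)--(P15) goes through it. It can be avoided.

\begin{prop}
Steps 1--5 and Theorems~\ref{A} and~\ref{B} hold for $(W,S)$.
\end{prop}

\begin{proof}
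Now $p_{1,z}\ne0$ for all $z$, so \eqref{trace} shows that $a(z)\le\Delta(z)$ is finite. The only other use of Lemma~\ref{bound} in these proofs was to establish $(*_n)$. By Step 2, it is enough to show that $y\le_Ld_y$ for all $y$.

We use three facts about the indecomposable Soergel bimodules $\BB_w$ \cite{So,EW,EMTW}. Their category is monoidal and Krull--Schmidt, with unit $\BB_1$ and grading shifts $(k)$.
\begin{itemize}
\item The multiplicity of $\BB_z(k)$ in $\BB_x\BB_y$ is the coefficient of $v^k$ in $h_{x,y}^z$.
\item There is no nonzero map $\BB_z\to\BB_1$ of degree less than $\Delta(z)$. This is a case of Soergel's Hom formula.
\item $\BB_{y^{-1}}$ is dual to $\BB_y$. Thus there are maps $\iota:\BB_1\to\BB_y\BB_{y^{-1}}$ and $\varepsilon:\BB_{y^{-1}}\BB_y\to\BB_1$ of degree zero with $(1\otimes\varepsilon)(\iota\otimes1)=\mathrm{id}_{\BB_y}$.
\end{itemize}
If $\varepsilon$ is nonzero on a summand $\BB_z(k)$, then $|k|\ge\Delta(z)$. Since $h_{y^{-1},y}^z$ is bar-invariant, its degree is then at least $\Delta(z)$, so $z=d_y$ by Step 1. Thus $\varepsilon$ factors through a sum of shifts of $\BB_{d_y}$. Hence $\mathrm{id}_{\BB_y}$ factors through a sum of shifts of $\BB_y\BB_{d_y}$. So $h_{y,d_y}^y\ne0$, and $y\le_Ld_y$.
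\end{proof}

This use of adjunction is modelled on the Duflo involutions of Mazorchuk and Miemietz \cite{MM}. I have not found it applied to remove the boundedness hypothesis.

\begin{thebibliography}{EMTW}

\bibitem[CH]{CH} X.~Chen and H.~Hu, \emph{Boundedness of Lusztig's $a$-function for Coxeter groups of finite rank}, arXiv:2503.06432.

\bibitem[CLW]{CLW} W.~Cui, L.~Luo and W.~Wang, \emph{Cells in affine $q$-Schur algebras}, arXiv:2004.00193.

\bibitem[CLX]{CLX} W.~Cui, L.~Luo and Z.~Xu, \emph{Asymptotic Schur algebras and cellularity of $q$-Schur algebras}, arXiv:2305.14633.

\bibitem[Cu]{Cu} C.~W.~Curtis, \emph{On Lusztig's isomorphism theorem for Hecke algebras}, J. Algebra \textbf{92} (1985), 348--365.

\bibitem[Du92]{Du92} J.~Du, \emph{Kazhdan--Lusztig bases and isomorphism theorems for $q$-Schur algebras}, Contemp. Math. \textbf{139} (1992), 121--140.

\bibitem[Du96]{Du96} J.~Du, \emph{Cells in certain sets of matrices}, T\^ohoku Math. J. \textbf{48} (1996), 417--427.

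\bibitem[EMTW]{EMTW} B.~Elias, S.~Makisumi, U.~Thiel and G.~Williamson, \emph{Introduction to Soergel bimodules}, Springer, 2020.

\bibitem[EW]{EW} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. \textbf{180} (2014), 1089--1136.

\bibitem[KL79]{KL79} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem[KL80]{KL80} D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. \textbf{36} (1980), 185--203.

\bibitem[Lu85]{Lu85} G.~Lusztig, \emph{Cells in affine Weyl groups}, Adv. Stud. Pure Math. \textbf{6} (1985), 255--287.

\bibitem[Lu87]{Lu87} G.~Lusztig, \emph{Cells in affine Weyl groups II}, J. Algebra \textbf{109} (1987), 536--548.

\bibitem[Lu03]{Lu03} G.~Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monograph Series \textbf{18}, Amer. Math. Soc., 2003; arXiv:math/0208154.

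\bibitem[MM]{MM} V.~Mazorchuk and V.~Miemietz, \emph{Cell $2$-representations of finitary $2$-categories}, Compos. Math. \textbf{147} (2011), 1519--1545.

\bibitem[Mc]{Mc} K.~McGerty, \emph{Cells in quantum affine $\mathfrak{sl}_n$}, Int. Math. Res. Not. (2003); arXiv:math/0209055.

\bibitem[So]{So} W.~Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu \textbf{6} (2007), 501--525.

\end{thebibliography}

\end{document}
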